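# On the Intermediate Degrees of Elementary Birational Mappings

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $f$ be a birational map of $\mathbf P^d$, and let $\deg_k(f)$ be the degree of the strict transform of a generic $k$-plane. The dynamical degrees
$$\delta_k(f)=\lim_{n\to\infty}\deg_k(f^n)^{1/n},\qquad 1\le k\le d-1,$$
exist and are birational invariants (see [DS]). The two extreme ones, $\delta_1(f)$ and $\delta_{d-1}(f)=\delta_1(f^{-1})$, can be studied with divisors. The others, which appear once $d\ge4$, are known for few maps.

We consider the maps $f=L\circ J$, where $L$ is linear and $J$ inverts each homogeneous coordinate. Such a map contracts the hyperplane $\{x_i=0\}$ to the point $\alpha_i=Le_i$. Bedford and Kim [BK] call $f$ *elementary* if the orbit of each $\alpha_i$ either avoids the coordinate hyperplanes forever or first meets them at a vertex, $f^{N_i-1}\alpha_i=e_{\tau(i)}$. Let $S$ be the set of indices of the second kind. Their main theorem ([BK], Theorems 4.1 and A.1) gives $\delta_1(f)$ as the largest root of a polynomial determined by the orbit data $(S,\tau,N_i)$.

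Our purpose is to extend this theorem to every $\delta_k$. Some hypothesis is needed, since elementary maps with the same orbit data can have different $\delta_2$ (see §4). In §3 we define *$k$-elementary* maps; for $k=1$ these are just the elementary maps. Theorem 3.3 gives $\delta_k$ of such a map as the largest real root of an explicit monic integer polynomial $\chi_k$. If at most one $N_i$ equals 1, then up to a factor which clears denominators, $\chi_k(x)$ is
$$\Big(x-\binom dk\Big)+\Big(x-\frac1d\binom dk\Big)\sum\binom{d-2}{k-1}^{r}x^{-(N_i+N_{\tau i}+\cdots+N_{\tau^{r-1}i})}.$$
The sum is over all $i$ and $r\ge1$ such that $i,\tau i,\dots,\tau^{r-1}i\in S$. Setting $k=1$ recovers the formula of [BK].

Being $k$-elementary is a condition on infinite orbits of subvarieties, and the second half of the paper verifies it. For maps with an invariant cuspidal curve, Theorem 5.3 reduces it to arithmetic on the curve. This gives two unconditional results for $d\ge4$.

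First, all orbit data with every $N_i\ge2$ and no repetition among the closed lists are realized by maps which are $k$-elementary for every $k$ (Theorem 6.1). Their degrees satisfy $\delta_k=\delta_{d-k}$ and increase strictly up to the middle dimension.

Second, we find all the dynamical degrees of the Coxeter pseudo-automorphisms of Perroni and Zhang [PZ] and Bedford, Diller and Kim [BDK], apart from finitely many maps in each dimension (Theorem 7.1). In dimension 4, for orbit length $N\ge6$, the degree $\delta_2$ is the largest real root of
$$x^N(x^9-x^8-x^7-x^5-x^4+2x^3-x^2+1)+2x^9+x^7+2x^6-3x^5-4x^4+6x^3-3x^2-2x+2.\tag{0.1}$$

The scarcity of known intermediate degrees is pointed out in [B, §8]. They have been computed for monomial maps [FW], [L], for maps induced by algebras [FL], and for certain maps of moduli spaces [KR]. Generic composites with a linear map are studied in [V], and transcendental values occur in [BDJK] and [Su]. General methods for finding $\delta_1$, such as [T], count divisors. We know of no earlier computation of $\delta_k$, $2\le k\le d-2$, for the maps of [PZ] and [BDK].

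Several of our tools come from earlier work. The action of $J$ on cycles has been studied in [GP], [DM] and [BDPS], and formula (1.1) below extends the one in [DM] for surfaces in $\mathbf P^4$. The varieties of §2 are quotients in the sense of [BS], and they are the toric manifolds of Bier spheres [LTZ]. Our orbit condition is modelled on the stability criteria of [DF] and [BK]. The use of a cuspidal curve to build maps is taken from [M], [Di], [PZ] and [BDK].

In §1 we compute the effect of $J$ on a subvariety, and in §2 we describe the toric models. The general formula is proved in §3, and §4 compares the degrees with one another. Maps with an invariant curve are treated in §5, with applications in §6 and §7. Two determinants are evaluated in the Appendix.

## §1. The Action of $J$ on Subvarieties

Put $[d]=\{0,\dots,d\}$. For $K\subset[d]$, let $\hat K$ be its complement and $\langle e_K\rangle$ the span of the $e_i$, $i\in K$. Let $\mathbf T\subset\mathbf P^d$ be the torus where no coordinate vanishes.

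We regard $\mathbf C^{d+1}$ as a subset of $\Pi=(\mathbf P^1)^{d+1}$. The group $\mathbf C^*$ acts on $\Pi$ by scalar multiplication, and $J$ is an automorphism of $\Pi$. For $x\in\Pi$ set
$$\operatorname{pol}x=\{i:x_i=\infty\},\qquad \operatorname{supp}x=\{i:x_i\ne0\}.$$
The fixed points of $\mathbf C^*$ are the points $p_K$ with $\operatorname{pol}p_K=\operatorname{supp}p_K=K$.

Let $V\subset\mathbf P^d$ be irreducible of dimension $k$, and let $\bar V\subset\Pi$ be the closure of the cone over $V$. It has a class in $\mathbf C^*$-equivariant cohomology (see [AF]). If $\eta$ denotes the weight of the standard action on $\mathbf C$, we define integers $m_K(V)$ by
$$[\bar V]\big|_{p_K}=m_K(V)\,\eta^{d-k}.$$
The number $m_K(V)$ depends only on the part of $\bar V$ in an invariant neighborhood of $p_K$. It vanishes if $p_K\notin\bar V$.

We have $m_\emptyset(V)=\deg V$. In the coordinates $w=1/x_i$ and $x_l$, $l\ne i$, at $p_{\{i\}}$, the variety $\bar V$ is the deformation of $V$ to its tangent cone at $e_i$. Restricting to $w=0$ shows that $m_{\{i\}}(V)=\operatorname{mult}_{e_i}V$.

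**Lemma 1.1.** *If $V$ meets $\mathbf T$ and $|A|\le k$, then*
$$m_A(JV)=\sum_{K\cap A=\emptyset,\ |K|\le d-k}(-1)^{|K|}\binom{d-|A|-|K|}{k-|A|}\,m_K(V).\tag{1.1}$$

*Proof.* The products $\prod_{i\in I}[x_i=\infty]$ form a basis of the equivariant cohomology of $\Pi$ over $\mathbf Z[\eta]$. The class $[x_i=\infty]$ restricts to $-\eta$ at $p_K$ if $i\in K$, and to $0$ otherwise. Hence there are integers $\gamma_I$ with
$$m_K(V)=\sum_{I\subset K,\ |I|\le d-k}\gamma_I .$$
Möbius inversion gives $\gamma_I=\sum_{K\subset I}(-1)^{|I|-|K|}m_K(V)$ for $|I|\le d-k$. Since $|\hat A|>d-k$, the identity $\sum_{r\le s}(-1)^r\binom nr=(-1)^s\binom{n-1}s$ yields
$$m_{\hat A}(V)=\sum_{K\subset\hat A,\ |K|\le d-k}(-1)^{d-k-|K|}\binom{d-|A|-|K|}{d-k-|K|}m_K(V).$$
Finally, $J$ sends $p_{\hat A}$ to $p_A$ and $\eta$ to $-\eta$. Thus $m_A(JV)=(-1)^{d-k}m_{\hat A}(V)$. ∎

**Lemma 1.2.** *For every $K$ we have $|m_K(V)|\le\binom{d+1}{k+1}\deg V$.*

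*Proof.* Under $(\mathbf C^*)^{d+1}$, the variety $\bar V$ degenerates to a sum of faces of $\Pi$ with the same equivariant class. A face is obtained by setting $d-k$ coordinates equal to $0$ or $\infty$, and it contributes $0$ or $\pm1$ to $m_K$. Fix a set of $k+1$ coordinates. Comparing ordinary cohomology classes, the number of faces on which these coordinates are free equals the number of points in a generic fiber of the projection of $\bar V$ to them. This is at most $\deg V$. ∎

## §2. Toric Models

By a *complex* we mean a nonempty family $\mathcal K$ of proper subsets of $[d]$ which is closed under taking subsets. Define
$$U(\mathcal K)=\{x\in\Pi:\operatorname{pol}x\in\mathcal K,\ \operatorname{supp}x\notin\mathcal K\},\qquad T(\mathcal K)=U(\mathcal K)/\mathbf C^*.$$
The set $U(\mathcal K)$ is open, and each of its points has a coordinate different from $0$ and $\infty$. Normalizing that coordinate to 1 covers $T(\mathcal K)$ by smooth toric charts. The sets $\operatorname{pol}x$ and $\operatorname{supp}x$ make sense on the quotient, and $T(\{\emptyset\})=\mathbf P^d$.

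Consider a meromorphic arc $x(\epsilon)$ in $\mathbf T$ whose coordinates have orders $v_i$ at $\epsilon=0$. The limit of $\epsilon^{-s}x(\epsilon)$ in $\Pi$ has polar set $\{v_i<s\}$ and support $\{v_i\le s\}$. Exactly one value of $s$ gives a point of $U(\mathcal K)$. So every arc has a unique limit in $T(\mathcal K)$, and $T(\mathcal K)$ is separated and complete. We record the rule:

> **(2.1)** The support of the limit is the smallest sublevel set $\{v_i\le s\}$ which is not in $\mathcal K$.

For $K\notin\mathcal K$, the set $\{\operatorname{supp}x\subset K\}$ is irreducible of dimension $|K|-1$. Its points with support $K$ and no poles form a dense open subset, near which $T(\mathcal K)$ coincides with $\mathbf P^d$. Thus this set is the strict transform of $\langle e_K\rangle$.

Suppose that $\{i\}\notin\mathcal K$. The chart $\{x_i\ne0,\ \operatorname{pol}x=\emptyset\}$ is a copy of $\mathbf C^d$ centered at $e_i$. Adding $\{i\}$ to $\mathcal K$ replaces it by the quotient of $\{x_i\neq0\}\times(\mathbf C^d-\{0\})$, where $x_i=\infty$ is now allowed. This is the blow-up of $e_i$.

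**Lemma 2.1.** *Suppose the members of $\mathcal K^+$ have at most $d-k$ elements, and those of $\mathcal K^-$ have at most $k$. Let $(x,y)\in T(\mathcal K^+)\times T(\mathcal K^-)$ lie in the closure of the graph of $J$. If $|\operatorname{supp}x|>d-k$ and $|\operatorname{supp}y|>k$, then $J$ is a local isomorphism at $x$, and $Jx=y$.*

*Proof.* Let $\mathcal M=\{K:|K|\le d-k\}$. The part of $T(\mathcal K^+)$ where $|\operatorname{supp}x|>d-k$ is an open subset of $T(\mathcal M)$. Inversion exchanges the polar set with the complement of the support. Therefore it identifies the part of $T(\mathcal K^-)$ where $|\operatorname{supp}y|>k$ with another open subset of $T(\mathcal M)$. Under these identifications $J$ becomes the identity, whose graph is closed. ∎

## §3. $k$-Elementary Mappings

Let $f=L\circ J$ be elementary, with orbit data $(S,\tau,N_i)$. The map $f:\mathbf T\to L\mathbf T$ is an isomorphism, and $\alpha_i\notin L\mathbf T$. It follows that the orbits of the $\alpha_i$ are disjoint and have no repeated points, so $\tau:S\to[d]$ is injective. The cycles of $\tau$ are the closed lists of [BK], and its maximal paths in $S$ are the open lists. Put
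$$S_1=\{i\in S:N_i=1\},\qquad \mathcal B=\{f^n\alpha_i:i\in S,\ 0\le n\le N_i-2\}\subset\mathbf T.$$
Fix $k$, let $\kappa=\min(k,d-k)$, and define complexes
$$\mathcal K_1=\{A\subset S_1:|A|\le\kappa\},\qquad \mathcal K^-=\mathcal K_1\cup\{\{i\}:i\in S\},\qquad \mathcal K^+=\tau\mathcal K^-.$$
We set $N_A=1$ for $A\in\mathcal K_1$, including $A=\emptyset$, and $N_{\{i\}}=N_i$.

Write $x=Ly$. For $i\in S_1$, the variable $y_i$ occurs only in $x_{\tau i}$. Hence $L$ extends to an equivariant isomorphism
$$\{y\in\Pi:\operatorname{pol}y\subset S_1\}\longrightarrow\{x\in\Pi:\operatorname{pol}x\subset\tau S_1\}.\tag{3.1}$$
It takes $p_A$ to $p_{\tau A}$ and induces an isomorphism $T(\mathcal K_1)\cong T(\tau\mathcal K_1)$.

Let $X$ be the blow-up of this variety at all points of the singular orbits with $N_i\ge2$. Blowing up the final points first, or the initial points first, gives two morphisms
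$$\pi^+:X\to T(\mathcal K^+),\qquad \pi^-:X\to T(\mathcal K^-).$$
They are the blow-ups of $\mathcal B$ and of $J(\mathcal B)$, respectively. The induced map $f_X$ satisfies $\pi^-\circ f_X=J\circ\pi^+$. Write $\operatorname{supp}^\pm\xi=\operatorname{supp}\pi^\pm(\xi)$, and set
$$\mathcal I^+=\{\xi:|\operatorname{supp}^+\xi|\le d-k\},\qquad \mathcal I^-=\{\xi:|\operatorname{supp}^-\xi|\le k\}.$$
By §2, we have $\dim\mathcal I^+\le d-k-1$.

A *chain* is a sequence $\xi_0,\dots,\xi_n$, $n\ge0$, whose consecutive pairs lie in the closure $\Gamma$ of the graph of $f_X$. We say that $f$ is **$k$-elementary** if no chain starts in $\mathcal I^-$ and ends in $\mathcal I^+$.

When $k=1$, the variety $X$ is the blow-up used in [BK], and $\mathcal I^-=\{\alpha_i:i\notin S\}$. The orbits of these points stay in $\mathbf T-\mathcal B$. So every elementary map is 1-elementary.

Since the centers of $\pi^+$ and $\pi^-$ correspond under $J$, Lemma 2.1 gives the following.

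**Lemma 3.1.** *If $(\xi,\xi')\in\Gamma$, $\xi\notin\mathcal I^+$ and $\xi'\notin\mathcal I^-$, then $f_X$ is a local isomorphism at $\xi$, and $f_X\xi=\xi'$.*

For a $k$-dimensional variety $V$, let $\mathbf m(V)$ be the vector with entries $m_K(V)$ for $K\in\mathcal K^+$ and $\operatorname{mult}_pV$ for $p\in\mathcal B$.

**Lemma 3.2.** *Let $f$ be $k$-elementary. Let $\Lambda$ be either $\langle e_K\rangle$ with $K\in\mathcal K^+$ (possibly empty), or a point of $\mathcal B$. Let $V$ be a very general $k$-plane containing $\Lambda$. Then each strict transform $V_n=f^n(V)$ meets $\mathbf T$, and*
$$m_{K'}(V_n)=0\quad\text{whenever }K'\notin\mathcal K^+\text{ and }|K'|\le d-k.\tag{3.2}$$
*As $\Lambda$ varies, the vectors $\mathbf m(V)$ form a basis.*

*Proof.* The plane $V$ contains a very general point, so every $V_n$ meets $\mathbf T$.

Let $Z$ be the set of initial points of chains ending in $\mathcal I^+$. Stop such a chain at its first visit to $\mathcal I^+$. It has no point in $\mathcal I^-$, so by Lemma 3.1 each step is a local isomorphism. Therefore $Z$ lies in a countable union of varieties of dimension less than $d-k$.

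We claim that the strict transform of $V$ in $X$ misses $Z$. Put $K=\emptyset$ if $\Lambda\in\mathcal B$. The plane $V$ is defined by $d-k$ linear equations in the $x_l$, $l\notin K$, and any $d-k$ columns of this system are independent. Along an arc in $V\cap\mathbf T$, the least order among these $x_l$ is therefore attained more than $d-k$ times. Thus

> **(3.3)** every sublevel set with at most $d-k$ elements is contained in $K$.

It follows that the strict transform of $V$ lies in the open set $\{\operatorname{pol}\pi^+\xi\subset K\}$. On this set the projection from $\Lambda$ is holomorphic: the $x_l$, $l\notin K$, are finite and not all zero, and the points of $\mathcal B$ have been blown up. The projection sends $V$ to a very general plane of codimension $d-k$, which misses the image of $Z$. This proves the claim.

Every point of the strict transform of $V_n$ in $X$ ends a chain which starts on that of $V$. Hence $V_n$ misses $\mathcal I^+$. Now suppose $K'\notin\mathcal K^+$ and $p_{K'}\in\bar V_n$. Then some arc in $V_n\cap\mathbf T$ has $K'$ as a sublevel set, and by (2.1) its limit has support inside $K'$. So $|K'|>d-k$, which proves (3.2).

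Near $p_K$, the variety $\bar V$ is cut out by $d-k$ linear equations of weight $\eta$, so $m_K(V)=1$. By (3.3), $m_{K'}(V)=0$ for $K'\in\mathcal K^+$ not contained in $K$. Also, $V$ contains no point of $\mathcal B$ other than $\Lambda$. The vectors $\mathbf m(V)$ therefore form a triangular system with ones on the diagonal. ∎

Define a matrix $M$, indexed by $A,B\in\mathcal K^-$, and a polynomial $\chi_k$ by
$$M_{AB}=\begin{cases}(-1)^{|B|}\dbinom{d-|A|-|B|}{k-|A|}&\text{if }A\cap\tau B=\emptyset,\\[2mm] 0&\text{otherwise,}\end{cases}\qquad \chi_k(x)=\det\big(\operatorname{diag}(x^{N_A})-M\big).$$
This polynomial is monic with integer coefficients, and it depends only on $d$, $k$ and the orbit data.

**Theorem 3.3.** *If $f$ is $k$-elementary, then the sequence $\deg_k(f^n)$ satisfies the linear recurrence with characteristic polynomial $\chi_k$. The dynamical degree $\delta_k(f)$ is the largest real root of $\chi_k$, and no root has larger modulus.*

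*Proof.* Let $V$ be as in Lemma 3.2. By (1.1) and (3.2), for $A\in\mathcal K^-$ we have
$$m_A(JV_n)=\sum_{B\in\mathcal K^-}M_{AB}\,m_{\tau B}(V_n).$$
If $N_A=1$, then by (3.1) the left side equals $m_{\tau A}(V_{n+1})$. If $A=\{i\}$ and $N_i\ge2$, it equals $\operatorname{mult}_{\alpha_i}V_{n+1}$. For $p\in\mathcal B$ we also have $\operatorname{mult}_{fp}V_{n+1}=\operatorname{mult}_pV_n$.

These relations define a matrix $\Phi$ with $\mathbf m(V_{n+1})=\Phi\,\mathbf m(V_n)$. Eliminating the rows which merely move a multiplicity along an orbit gives $\det(xI-\Phi)=\chi_k(x)$.

Taking $\Lambda=\emptyset$, we see that $\deg_k(f^n)$ is the $\emptyset$-entry of $\Phi^n\mathbf m(V)$. This gives the recurrence. The series $\sum\deg_k(f^n)z^n$ is rational, has positive coefficients, and has radius of convergence $1/\delta_k$. By Pringsheim's theorem it has a pole at $1/\delta_k$, so $\chi_k(\delta_k)=0$.

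For every $\Lambda$ we have $\deg V_n\le\deg_k(f^n)$, because isolated intersections with a generic $(d-k)$-plane persist when $V$ is perturbed. By Lemma 1.2, $\|\Phi^n\mathbf m(V)\|\le C\deg_k(f^n)$. The vectors $\mathbf m(V)$ form a basis, so the spectral radius of $\Phi$ is at most $\delta_k$. ∎

Now fix the orbit data. Let $\mathcal R$ be the variety of invertible matrices $L$ for which the points $\alpha_i$, $i\in S$, have the prescribed singular orbits. Each orbit imposes $d$ equations, so every component of $\mathcal R$ has dimension at least $(d+1)^2-d|S|$.

**Proposition 3.4.** *The matrices $L\in\mathcal R$ for which $L\circ J$ is $k$-elementary with exactly these orbit data form a countable intersection of Zariski open sets.*

*Proof.* For $i\notin S$ and each $n$, it is an open condition that the first $n$ points of the orbit of $\alpha_i$ lie in $\mathbf T$. The varieties $X$ and $\Gamma$ are obtained from fixed complete varieties by blowing up disjoint sections over $\mathcal R$. So they form proper families, as do $\mathcal I^\pm$. The existence of a chain of length $n$ from $\mathcal I^-$ to $\mathcal I^+$ is therefore a closed condition. ∎

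## §4. Comparison of the Degrees

**Theorem 4.1.** *We have $\chi_k=\chi_{d-k}$. Thus $\delta_k(f)=\delta_{d-k}(f)$ if $f$ is both $k$-elementary and $(d-k)$-elementary.*

*Proof.* The complex $\mathcal K^-$ is the same for $k$ and $d-k$. The two matrices $M$ are conjugate by the diagonal matrix with entries $(d-k-|A|)!/(k-|A|)!$, which commutes with $\operatorname{diag}(x^{N_A})$. ∎

**Theorem 4.2.** *Suppose $d\ge4$, all $N_i\ge2$, and $f$ is $k$-elementary for every $k$. Then*
$$\frac d{d+2}\binom dk<\delta_k\le\binom dk\qquad(2\le k\le d-2),$$
*and $\delta_1<\delta_2<\cdots<\delta_{\lfloor d/2\rfloor}$. In particular, if $d$ is even, then $f$ is cohomologically hyperbolic: one of its dynamical degrees exceeds all the others.*

*Proof.* We use Theorem A.1 and its notation. For $x>\sqrt b$, the polynomial $\chi_k(x)$ has the sign of $(x-a)+(x-a/d)h(x)$, and
$$0\le h(x)\le\frac{(d+1)b}{x^2-b}.$$
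Hence $\delta_k\le a$ for every $k$.

Now let $2\le k\le d-2$ and $x_0=ad/(d+2)$. We have
$$b\le \frac{ad}{4(d-1)},\qquad a\ge\binom d2\ge\frac{(d+1)(d+2)^2}{8d}.$$
These give $b(d^2-1)\le2x_0^2$. It follows that $x_0>\sqrt b$ and $h(x_0)<2d/((d+1)(d-2))$. The last inequality says that $\chi_k(x_0)<0$, so $\delta_k>x_0$.

Finally, for $2\le k\le d/2$ we have $\delta_{k-1}\le\binom d{k-1}\le x_0<\delta_k$. ∎

*Remark.* The orbit data do not determine $\delta_k$ for all elementary maps. The Noetherian maps of [BK, §6] have the form $x_i\mapsto\sum_la_l/x_l-1/x_i$, and for very general $a_l$ with $\sum a_l=2$ they are elementary with $S=\emptyset$. They preserve the cross-ratios of the coordinates, so they act trivially on the base of a fibration with two-dimensional fibers. The product formula of [DN] then gives $\delta_k=\delta_1=d$ for $1\le k\le d-1$. On the other hand, the maps of Theorem 6.1 with $S=\emptyset$ have $\delta_k=\binom dk$.

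## §5. Mappings with an Invariant Curve

Let $\lambda\ne0,1$, and put $\mu=1/\lambda$ and $c=1-\mu$. Let $t_0,\dots,t_d$ be distinct numbers with
$$t_0+\cdots+t_d=1+\mu.\tag{5.1}$$
We write $t_K=\sum_{i\in K}t_i$. Define two curves in $\mathbf P^d$ by
$$\gamma^\pm(q)=\Big[1\pm\frac c{t_0-q}:\cdots:1\pm\frac c{t_d-q}\Big].$$
Then $\gamma^\pm(t_i)=e_i$ and $J\gamma^+(q)=\gamma^-(q-c)$.

Let $\mathcal P_j(\phi)$ be the $j$-dimensional space of polynomials $a_0z^j+a_1z^{j-1}+\cdots$ with $a_1=-\phi a_0$. Its members of degree $j$ are those whose roots add up to $\phi$.

After multiplication by $\prod(q-t_i)$, the coordinates of $\gamma^+$ form a basis of $\mathcal P_{d+1}(2)$, and those of $\gamma^-$ form a basis of $\mathcal P_{d+1}(2\mu)$. Independence follows by evaluating at the $t_i$. The substitution $q\mapsto\lambda q$ carries the first space to the second. Hence there is an invertible matrix $L$ with $L\gamma^-(q)=\gamma^+(\lambda q)$.

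In this section $f=L\circ J$ for this $L$. It preserves the cuspidal curve $\gamma^+$, and
$$\alpha_i=\gamma^+(\lambda t_i),\qquad f\gamma^+(q)=\gamma^+(g(q)),\qquad g(q)=1+\lambda(q-1).$$
From the formulas for $\gamma^\pm$ we read off
$$\begin{aligned}\gamma^+(q)\in\mathbf T&\iff q\ne t_l\text{ and }g(q)\ne\lambda t_l\text{ for all }l,\\ \gamma^+(q)\in L\mathbf T&\iff q\ne\lambda t_l\text{ and }g^{-1}(q)\ne t_l\text{ for all }l.\end{aligned}\tag{5.2}$$
The condition $g^{N_i-1}(\lambda t_i)=t_{\tau i}$ for a singular orbit becomes
$$t_i=\mu-\mu^{N_i}(1-t_{\tau i}).\tag{5.3}$$

The sets $\mathcal I^\pm$ lie on secant varieties of the curve, and this lets us follow their orbits. For $2\le j\le d$, consider the spans of $\gamma^\pm(q_1),\dots,\gamma^\pm(q_j)$, where the $q_r$ are distinct, are not among the $t_i$, and have sum $\phi$. Let $F_j^\pm(\phi)$ be the closure of the union of these spans. It is irreducible and has positive dimension.

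**Lemma 5.1.** *The variety $F_j^\pm(\phi)$ is the closure of the set of points*
$$\Big[\frac{R(t_0)}{Q(t_0)}:\cdots:\frac{R(t_d)}{Q(t_d)}\Big],\qquad Q\in\mathcal P_j(\phi),\quad R\in\mathcal P_j(\phi\mp c).$$
*It meets $\mathbf T$, and $f$ maps $F^+_j(\phi)$ birationally onto $F_j^+(g(\phi))$.*

*Proof.* Let $Q=\prod(z-q_r)$. The $j$ polynomials $Q(z)\,(1\pm c/(z-q_r))$ lie in $\mathcal P_j(\phi\mp c)$. They are independent, as one sees by evaluating at the $q_r$, so they form a basis. This gives the first assertion. Since $j\ge2$, generic $Q$ and $R$ vanish at no $t_i$, so the variety meets $\mathbf T$.

The map $J$ interchanges $Q$ and $R$, so $JF^+_j(\phi)=F_j^-(\phi-c)$. By linearity, $LF^-_j(\psi)=F_j^+(\lambda\psi)$. Finally, $\lambda(\phi-c)=g(\phi)$. ∎

The parameter $\phi$ thus moves by the same map $g$ for every $j$. Suppose now that $f$ is elementary, and let $F_j(\phi)\subset X$ be the strict transform of $F_j^+(\phi)$.

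**Lemma 5.2.** *Let $\xi\in X$, $K=\operatorname{supp}^+\xi$ and $2\le j\le d$.*

*(a) If $|K|=j$, then $\xi\in F_j(t_K)$.*

*(b) If $\xi\in F_j(\phi)$ and $j\le|K|\le d-j$, then $|K|=j$ and $\phi=t_K$.*

*The same statements hold for $A=\operatorname{supp}^-\xi$, with $\lambda t_A$ in place of $t_K$.*

*Proof.* (a) Letting the $q_r$ tend to the $t_i$, $i\in K$, shows that $\langle e_K\rangle\subset F_j^+(t_K)$. By §2, the point $\xi$ lies on the strict transform of $\langle e_K\rangle$, and $X$ coincides with $\mathbf P^d$ near the generic point of $\langle e_K\rangle$.

(b) By Lemma 5.1 and compactness, $\xi$ is the limit of an arc $[R_\epsilon(t_i)/Q_\epsilon(t_i)]$ in $\mathbf T$. Here $Q_\epsilon\in\mathcal P_j(\phi)$ and $R_\epsilon\in\mathcal P_j(\phi-c)$ are holomorphic in $\epsilon$, and $Q_0,R_0$ are nonzero. Let $v_i$ be the order of $R_\epsilon(t_i)/Q_\epsilon(t_i)$. By (2.1), $K$ is a sublevel set of the $v_i$.

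Since $|\hat K|>j$, there is an $l\notin K$ with $R_0(t_l)\ne0$, and thus $v_l\le0$. For $i\in K$ we then have $v_i<0$, so $Q_0(t_i)=0$. As $Q_0\in\mathcal P_j(\phi)$ is nonzero, this forces $|K|=j$ and $\phi=t_K$.

For $\operatorname{supp}^-$, apply the same argument to $L^{-1}F^+_j(\phi)=F^-_j(\mu\phi)$. ∎

We say that $f^{-1}$ is elementary if the backward orbit of each $e_l$, $l\notin\tau S$, remains in $L\mathbf T$.

**Theorem 5.3.** *Suppose that $f$ and $f^{-1}$ are elementary. Then $f$ is $k$-elementary unless there are $n\ge0$ and sets $A\not\subset S_1$ and $K\not\subset\tau S_1$ such that $2\le|A|=|K|\le\min(k,d-k)$ and*
$$\lambda^n(\lambda t_A-1)=t_K-1.\tag{5.4}$$

*Proof.* Suppose $f$ is not $k$-elementary, and let $\xi_0,\dots,\xi_n$ be a shortest chain from $\mathcal I^-$ to $\mathcal I^+$. By Lemma 3.1, each step is a local isomorphism. Put $A=\operatorname{supp}^-\xi_0$ and $K=\operatorname{supp}^+\xi_n$. Then $A\notin\mathcal K^-$, $K\notin\mathcal K^+$, $|A|\le k$ and $|K|\le d-k$.

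If $A=\{i\}$, then $\xi_0=\alpha_i$ with $i\notin S$. Its orbit stays in $\mathbf T-\mathcal B$ and cannot reach $\mathcal I^+$. The case $|K|=1$ is excluded in the same way, using $f^{-1}$.

Suppose $j:=|A|\le|K|$. By Lemma 5.2(a), $\xi_0\in F_j(\lambda t_A)$. Lemma 5.1 and the local isomorphisms along the chain give $\xi_n\in F_j(g^n(\lambda t_A))$. Since $j\le|K|\le d-k\le d-j$, Lemma 5.2(b) gives $|K|=j$ and $g^n(\lambda t_A)=t_K$. This is (5.4).

If $|K|\le|A|$, we run the chain backward from $\xi_n\in F_{|K|}(t_K)$ and reach the same conclusion.

In both cases $|A|=|K|\le\kappa$. The conditions $A\notin\mathcal K^-$ and $K\notin\mathcal K^+$ then imply $A\not\subset S_1$ and $K\not\subset\tau S_1$. ∎

## §6. Realization of Orbit Lists

Consider abstract orbit data: a set $S\subset[d]$, an injection $\tau:S\to[d]$, and positive integers $N_i$. We say that the data have *no repetition* if distinct indices $i$ on closed lists have distinct sequences $(N_i,N_{\tau i},N_{\tau^2i},\dots)$. This places no restriction on the open lists.

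**Theorem 6.1.** *Let $d\ge4$, and take any orbit data with no repetition and all $N_i\ge2$. There is a real matrix $L$ such that $L\circ J$ has these data and is $k$-elementary for every $k$. The same is true for a very general matrix in any component of $\mathcal R$ containing $L$. For all these maps, $\delta_k$ is the largest real root of (A.1), and Theorems 4.1 and 4.2 apply.*

*Proof.* For $i\notin S$, choose distinct numbers $\epsilon_i\in(\epsilon,2\epsilon)$, where $0<2\epsilon<(d+1)^{-2}$. Given $0<\mu\le2/5$, set $t_i=\mu+\epsilon_i$ for $i\notin S$, and define the other $t_i$ by (5.3).

Each equation (5.3) is a contraction which maps $[\mu/(1+\mu),\mu+2\epsilon]$ into $[\mu/(1+\mu),\mu)$. So the solution is unique and continuous in $\mu$, and
$$\frac\mu{1+\mu}\le t_i<\mu\qquad(i\in S).\tag{6.1}$$
At $\mu=1/(d+1)$ we have $\sum t_i<1+\mu$. At $\mu=2/5$ we have $\sum t_i\ge10/7>1+\mu$. We fix a value of $\mu$ in between for which (5.1) holds. Note that $\mu<1-t_i<1$ for all $i$.

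*The $t_i$ are distinct.* Suppose $t_i=t_j$ with $i\ne j$. By (6.1) and the choice of the $\epsilon_i$, both indices lie in $S$. Then $\mu^{N_i}(1-t_{\tau i})=\mu^{N_j}(1-t_{\tau j})$, which forces $N_i=N_j$ and $t_{\tau i}=t_{\tau j}$. Iterating this, we obtain a repetition. Thus the construction of §5 applies and gives a real $L$.

*The maps $f$ and $f^{-1}$ are elementary.* The map $g$ multiplies $1-q$ by $\lambda>2$. The numbers $1-t_l$ are distinct and lie in $(\mu,1)$. For $i\notin S$, the numbers $1-\lambda t_i=-\lambda\epsilon_i$ are distinct and negative, with ratios between $1/2$ and $2$.

Hence the two-sided $g$-orbits of the $t_l$, $l\in[d]$, and of the $\lambda t_i$, $i\notin S$, are infinite and pairwise disjoint. For $i\in S$ we have $\lambda t_i=g^{1-N_i}(t_{\tau i})$. So each $g$-orbit contains at most one $t_l$ and at most one $\lambda t_i$, and it contains both only when $i\in S$ and $l=\tau i$. By (5.2), both $f$ and $f^{-1}$ are elementary, and $f$ has the prescribed data.

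*Equation (5.4) has no solution.* All the $t_i$ are at least $\mu/(1+\mu)$. For $|A|\ge2$ and $|\hat K|\ge2$, this gives
$$\lambda t_A\ge\frac2{1+\mu}>1,\qquad t_K=1+\mu-t_{\hat K}\le1+\mu-\frac{2\mu}{1+\mu}<1.$$
So the two sides of (5.4) have opposite signs.

Theorem 5.3 shows that $f$ is $k$-elementary for every $k$. The remaining assertions follow from Proposition 3.4 and Theorems 3.3 and A.1. ∎

When $S=[d]$, these maps lift to pseudo-automorphisms of the blow-up of $\mathbf P^d$ at the points of the singular orbits.

**Example 6.2.** Let $d=4$, and take a single closed list $\{2\}$. Then
$$\chi_1=(x-1)(x^2-3x-3),\qquad \chi_2=x^3-6x^2+9.$$
Thus $\delta_1=\delta_3\approx3.791$ and $\delta_2\approx5.725$.

## §7. Coxeter Mappings

We now take $d\ge4$, $S=[d]$, $\tau(i)=i+1 \pmod{d+1}$, and orbit lengths $(1,\dots,1,N)$ with $N\ge2$. Here $S_1=\{0,\dots,d-1\}$, so for $\kappa\ge2$ the complexes $\mathcal K^\pm$ contain sets with more than one element.

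Put $\sigma=1+\mu+\cdots+\mu^d$. Equations (5.1) and (5.3) amount to
$$t_i=\frac{(1+\mu)\mu^{d-i}}\sigma,\qquad \mu^2+\cdots+\mu^{d+1}-1=\mu^N(1+\mu+\cdots+\mu^{d-1}-\mu^{d+1}).\tag{7.1}$$
Let $\mu_\infty\in(0,1)$ be the zero of $\mu^2+\cdots+\mu^{d+1}-1$. Let $\mu_N$ be the smallest root of (7.1) in $(0,1)$, when there is one. The right side of (7.1) is positive on $(0,1)$, so $\mu_N>\mu_\infty$ and the $\mu_N$ are distinct. By the intermediate value theorem, $\mu_N$ exists for large $N$ and tends to $\mu_\infty$.

Let $f_N$ be the corresponding map of §5. These are the Coxeter maps of [PZ] and [BDK], with expanding multiplier on the invariant curve.

**Theorem 7.1.** *For each $d\ge4$ and all but finitely many $N$, the map $f_N$ is $k$-elementary for every $k$. Hence $\delta_k(f_N)=\delta_{d-k}(f_N)$ is the largest real root of $\chi_k$. When $d=4$, this holds for every $N\ge6$.*

*Proof.* Write $\mu=\mu_N$. We assume that
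$$\mu^2+\cdots+\mu^{d-1}<1.\tag{7.2}$$
This holds for large $N$. For $d=4$ and $N\ge6$, evaluating (7.1) at $3/4$ shows that $\mu_N<3/4$, so (7.2) holds then as well.

We first check the orbit data. For $i<d$ we have $\lambda t_i=t_{i+1}$, so $\alpha_i=e_{i+1}$. The numbers $q_r=g^{-r}(t_0)$ increase with $r$, and $q_{N-1}=\lambda t_d$. By (5.2), it suffices to show that no $q_r$ with $r\ge1$ is one of the $t_l$. We compute
$$\begin{aligned}\sigma q_1&=1+\mu^{d+2},\\ \sigma q_2&=1+\mu-\mu^{d+1}+\mu^{d+3},\\ \sigma q_3&=1+\mu+\mu^2-\mu^{d+1}-\mu^{d+2}+\mu^{d+4}.\end{aligned}$$
We claim that
$$t_{d-2}<q_1<t_{d-1}<q_2<t_d<q_3.$$
The second inequality holds because
$$\sigma(t_{d-1}-q_1)=(1-\mu)(\mu^2+\cdots+\mu^{d+1}-1)>0.$$
The others follow directly from $\mu^2+\mu^3<1$. Thus $f_N$ is elementary with the stated data. Its inverse is elementary because $\tau S=[d]$.

Now consider a solution of (5.4). We must have $d\in A$ and $0\in K$. Since $|A|\ge2$,
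$$\lambda t_A-1\ge\lambda(t_0+t_d)-1=\frac{1-(\mu^2+\cdots+\mu^{d-1})}{\mu\sigma}>0.\tag{7.3}$$
If $|K|=2$, then $t_K\le t_0+t_d$, and
$$\sigma(1-t_0-t_d)=\mu^2+\cdots+\mu^{d-1}-\mu^{d+1}>0.$$
So (5.4) has no solution with $|K|=2$. This settles the case $d=4$.

For general $d$, the lower bound in (7.3) has a positive limit as $N\to\infty$. Also $\lambda\to1/\mu_\infty>1$, and $t_K-1<1$. Hence $n$ is bounded independently of large $N$, and only finitely many triples $(A,K,n)$ can occur. For each of them, (5.4) reads
$$\mu\sigma(\lambda t_A-1)=\mu^{n+1}\sigma(t_K-1).$$
Both sides are polynomials in $\mu$. At $\mu=0$ the left side is 1, because $d\in A$, and the right side is 0. So each equation has finitely many roots. The $\mu_N$ are distinct, so only finitely many $N$ are excluded. Theorems 5.3, 3.3 and 4.1 finish the proof. ∎

**Corollary 7.2.** *Let $d=4$ and $N\ge6$. Then $\delta_2(f_N)$ is the largest real root of (0.1), and*
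$$\delta_1(f_N)=\delta_3(f_N)<8/5<\delta_2(f_N).$$
*In particular, $f_N$ is cohomologically hyperbolic.*

*Proof.* The first assertion follows from Theorem 7.1 and Lemma A.2. The polynomial (0.1) is negative at $x=8/5$ for all $N\ge6$, so $\delta_2>8/5$.

For any $0<\mu<1$, the solution of (5.3) satisfies
$$\sum(1-t_i)=(1-\mu)\big(d+1+h(1/\mu)\big),$$
where $h$ is as in Theorem A.1 with $k=1$. So (5.1) is equivalent to $\chi_1(1/\mu)=0$. Therefore $\delta_1=1/\mu_N<1/\mu_\infty<8/5$. ∎

As $N\to\infty$, we have $\delta_1\to1.534\ldots$ and $\delta_2\to1.760\ldots$. For $d=4$ and $N=5$, inequality (7.2) fails, and we make no claim about that map.

## Appendix: Characteristic Polynomial

Put $a=\binom dk$ and $b=\binom{d-2}{k-1}$. A *run* is a sequence $i,\tau i,\dots,\tau^{r-1}i$ of elements of $S$, with $r\ge1$. It may wind several times around a closed list. Define
$$h(x)=\sum_{\text{runs}}b^r\,x^{-(N_i+N_{\tau i}+\cdots+N_{\tau^{r-1}i})}.$$
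For a list $\mathcal L$ consisting of $\ell$ orbits of total length $|\mathcal L|$, put $T_{\mathcal L}(x)=x^{|\mathcal L|}-b^\ell$ if $\mathcal L$ is closed, and $T_{\mathcal L}(x)=x^{|\mathcal L|}$ if it is open.

**Theorem A.1.** *If $|S_1|\le1$, or if $k\in\{1,d-1\}$, then $h$ is a rational function and*
$$\chi_k(x)=\Big[(x-a)+\Big(x-\frac ad\Big)h(x)\Big]\prod_{\mathcal L}T_{\mathcal L}(x).\tag{A.1}$$

*Proof.* In these cases $\mathcal K^-$ consists of $\emptyset$ and the singletons of $S$. Let $P$ be the $S\times S$ matrix with $P_{ij}=1$ if $i=\tau j$ and $P_{ij}=0$ otherwise. Let $Q=\operatorname{diag}(x^{N_i})-bP$, and let $\mathbf 1$ be the column of ones. Then
$$\operatorname{diag}(x^{N_A})-M=\begin{pmatrix}x-a&\binom{d-1}k\mathbf 1^t\\[1mm] -\binom{d-1}{k-1}\mathbf 1&Q+b\,\mathbf 1\mathbf 1^t\end{pmatrix}.$$
The matrix $Q$ has one block for each list, and $\det Q=\prod T_{\mathcal L}$. Expanding $Q^{-1}$ in a geometric series gives $b\,\mathbf 1^tQ^{-1}\mathbf 1=h$. We also have $\binom{d-1}k\binom{d-1}{k-1}=ab(d-1)/d$.

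Taking the Schur complement of the corner entry and using the formula for a rank one perturbation, we obtain
$$\chi_k=\det Q\cdot\Big[(x-a)(1+h)+\frac{a(d-1)}d\,h\Big].$$
This is (A.1). ∎

**Lemma A.2.** *For the data of §7 with $d=4$, the roots of $\chi_2$ other than $0$ and $1$ are those of (0.1).*

*Proof.* We look for nonzero solutions of $x^{N_A}m_{\tau A}=\sum_BM_{AB}m_{\tau B}$. The unknowns are $m_\emptyset$, the $m_i$ for $0\le i\le4$, and the $m_{ij}$ for $1\le i<j\le4$. Set $m_{0j}=0$, and change variables to
$$u_{ij}=m_{ij},\qquad u_i=m_i-\sum_{j\ne i}m_{ij},\qquad u=m_\emptyset-\sum_i m_i+\sum_{i<j}m_{ij}.$$
The system becomes
$$\begin{aligned}x(u+u_0)&=-u_4,\\ xu_{i+1}&=u_4+u_{i4}&&(0\le i\le3),\\ xu_{i+1,j+1}&=u+u_i+u_j+u_{ij}&&(0\le i<j\le3),\\ x^Nu_0&=3u+2u_4+\textstyle\sum_{i=0}^4u_i+\sum_{i=1}^3u_{i4}.\end{aligned}$$
Let $z=1/x$, with $x\ne0,1$. Successive substitution in the first three lines expresses every unknown as a multiple of $u_3-u_1$. Normalizing $u_3-u_1=z^2(1-z)$, we find
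$$\begin{aligned}u_1&=z^3+z^4-z^6+z^7-z^9,\qquad u_2=u_1+z^4(1-z),\qquad u_4=xu_1,\\ u_0&=-1+z+z^2+z^4+z^5-2z^6+z^7-z^9,\qquad u=-u_0-u_1.\end{aligned}$$
The right side of the last equation of the system is then
$$2+z^2+2z^3-3z^4-4z^5+6z^6-3z^7-2z^8+2z^9.$$
After multiplication by $x^9$, that equation says that (0.1) vanishes. ∎
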